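# A short proof of the Qi–Chen theorems on non-real eigenvalues of indefinite Sturm–Liouville problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi and Chen proved three a priori bounds and an existence theorem for the non-real eigenvalues of a regular indefinite Sturm–Liouville problem. We derive all four results from one elementary estimate. The three bounds follow by substitution, with better constants. Existence follows from the same estimate and the intermediate value theorem, without Krein space theory.

## 1. Introduction

Let $q,w\in L^1(-1,1)$ be real, with $w\ne0$ a.e., and consider

$$-y''+qy=\lambda wy,\qquad y(-1)=y(1)=0. \tag{1}$$

Solutions have $y$ and $y'$ absolutely continuous. Integrals are over $[-1,1]$ unless indicated otherwise. We write $f_\pm=\max\{\pm f,0\}$ and $Q=\|q_-\|_1$. The space $H^1$ consists of the absolutely continuous functions with derivative in $L^2$. Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of the classical problem

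$$-y''+qy=\mu y,\qquad y(\pm1)=0.$$

We prove all the main results of [QC], namely its Theorems 1.2–1.5.

**Theorem (Qi–Chen).** *In (A)–(C), let $\lambda$ be a non-real eigenvalue of (1).*

**(A)** *Suppose that $xw(x)>0$ a.e. If $\varepsilon>0$ and $8Q^2\operatorname{mes}\{xw<\varepsilon\}<1$, then*
$$|\operatorname{Re}\lambda|\le\frac4\varepsilon(Q+4Q^2),\qquad |\operatorname{Im}\lambda|\le\frac4\varepsilon Q.$$

**(B)** *Suppose that $w\in H^1$. If $\varepsilon>0$ and $8Q^2\operatorname{mes}\{w^2<\varepsilon\}<1$, then*
$$|\operatorname{Re}\lambda|\le\frac8\varepsilon Q^2\big(3\|w\|_\infty+\|w'\|_2\big),\qquad |\operatorname{Im}\lambda|\le\frac8\varepsilon Q^2\|w'\|_2.$$

**(C)** *Suppose that $q$ is even and $w$ is odd, and that $xw(x)>0$, $q\ge q_0$ and $|w|\ge w_0$ a.e., where $q_0<0<w_0$. If $\lambda$ is purely imaginary, then $|\operatorname{Im}\lambda|\le4|q_0|^{3/2}/w_0$.*

**(D)** *Suppose that $q$ is even, $w$ is odd, and $\mu_1<0<\mu_2$. Then (1) has exactly two purely imaginary eigenvalues.*

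### Earlier work

**Bounds.** Qi and Chen prove (A)–(C) by three related integral estimates. The proof of (C) also uses a symmetry lemma for eigenfunctions.

Behrndt, Chen, Philipp and Qi [BCPQ] extended the method to general self-adjoint boundary conditions. They introduced an auxiliary function $g$ that vanishes at the endpoints and satisfies $gw>0$ a.e., together with a level-set condition on $gw$. Their bound on $\operatorname{Re}\lambda$ involves $\|q\|_1$, so it does not contain (A) or (B). Qi, Xie and Chen [QXC] obtained bounds under integrability assumptions alone, and further bounds appear in [XQ] and [KM].

Behrndt, Schmitz and Trunk [BST] treated $w=\operatorname{sgn}x$ on the whole line. They proved $|\lambda|\le\|q\|_1^2$. By a concise version of the method of [BCPQ], they also proved $|\operatorname{Im}\lambda|\le24\sqrt3\,Q^2$ and $|\lambda|\le(24\sqrt3+18)Q^2$.

**Existence.** The proof of (D) in [QC] rests on two results quoted from Ćurgus and Langer [CL]. One says that the number of negative eigenvalues is the same for all positive weights. The other, which carries the difficulty, supplies an eigenvalue of non-positive type for a self-adjoint operator with one negative square in a Krein space. Other existence results use the theory of two-parameter eigencurves [BV, XQ, XSG].

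### What is new

1. **One estimate gives (A), (B) and (C).** The endpoint, sign and level-set conditions on $g$ are replaced by the single inequality (3) below. The proof tests the equation against $\bar y$ and $g\bar y$. It needs neither the iterated integrals of [QC, BCPQ, BST] nor the symmetry lemma.

2. **Existence is a consequence of that estimate.** Unlike the condition $gw>0$, inequality (3) can be met for every weight. This reduces (D) to following the sign of a real function around a rectangle. No Krein spaces, comparison of weights, eigencurve analysis or oscillation theory are used.

The proofs also give somewhat more than the theorem. In (C), the symmetry assumptions are unnecessary, $\lambda$ may be any non-real eigenvalue, and $|q_0|^{3/2}$ improves to $|q_0|$. In (D), imaginary eigenvalues exist whenever an odd number of the $\mu_k$ are negative and none is zero.

The contribution claimed here is the simpler proof, compared in detail with [QC, BCPQ, BST]. I do not claim that these by-products are the best known results.

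Several ingredients are borrowed. The energy estimate and the use of an auxiliary function come from [QC, BCPQ]. Introducing a second parameter is classical [BV]. Detecting an eigenvalue by a sign change is familiar from Evans function arguments [PW]. The uniqueness step in (D) is the standard dimension count behind Mingarelli's bound [M], and is proved in full below.

### Tools

Besides elementary real analysis and the continuous dependence of solutions of linear ODEs on parameters, we use only Rayleigh's principle. Put
$$a(y,z)=\int\big(y'\bar z'+qy\bar z\big),$$
and let $e_1$ be an eigenfunction for $\mu_1$. For $y\in H^1$ with $y(\pm1)=0$, the principle states that

$$a(y,y)\ge\mu_1\|y\|_2^2,\qquad\text{and}\qquad a(y,y)\ge\mu_2\|y\|_2^2\ \text{ if } \int y\bar e_1=0. \tag{2}$$

For $q=0$, the first inequality reads $\|y'\|_2\ge\frac\pi2\|y\|_2$.

## 2. The estimate

Put
$$K=\min\big\{\|q_-\|_1,\ \|q_-\|_\infty^{1/2}\big\},$$
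where supremum norms are allowed to be infinite. Call a real function $g\in H^1$ *admissible* if

$$K\int(1-gw)_+\le\frac12. \tag{3}$$

Admissible functions always exist. Indeed, $1/w$ belongs to $L^1(|w|\,dx)$, smooth functions are dense in that space, and $\int|1-gw|=\int|1/w-g|\,|w|$.

**Proposition.** *Let $\lambda$ be a non-real eigenvalue of (1). Then $K\ge1$, and for every admissible $g$,*
$$|\operatorname{Im}\lambda|\le2G,\qquad|\lambda|\le2G+4K^2\|g\|_\infty,$$
*where $G=\min\{K\|g'\|_\infty,\ K^{3/2}\|g'\|_2\}$.*

**Proof.** Let $y$ be an eigenfunction with $\|y\|_2=1$. For real $f\in H^1$, multiply (1) by $f\bar y$ and integrate by parts:

$$\lambda\int fw|y|^2=\int f\big(|y'|^2+q|y|^2\big)+\int f'y'\bar y. \tag{4}$$

First take $f=1$. The integrals are then real and $\lambda$ is not, so both sides vanish. Thus
$$E:=\int q_-|y|^2=\int\big(|y'|^2+q_+|y|^2\big).$$
Since $|y|^2$ vanishes at both endpoints,

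$$\|y\|_\infty^2\le\frac12\int\big|(|y|^2)'\big|\le\|y'\|_2\le\sqrt E. \tag{5}$$

Hence $E\le\|q_-\|_1\sqrt E$. Also $E\le\|q_-\|_\infty$. So every term of (5) is at most $K$, and in particular $K\ge\|y'\|_2\ge\pi/2>1$.

Now take $f=g$ in (4). By (3) and (5), the integral on the left satisfies
$$\int gw|y|^2\ge1-\int(1-gw)_+|y|^2\ge\frac12 .$$
The first integral on the right is real, with modulus at most $2E\|g\|_\infty\le2K^2\|g\|_\infty$. The second has modulus at most $G$, by Cauchy–Schwarz and (5). Taking imaginary parts and moduli in (4) gives the two bounds. ∎

## 3. Proof of (A), (B) and (C)

**(A) and (B).** Take $g=x/\varepsilon$ in (A) and $g=w/\varepsilon$ in (B). In both cases $gw\ge0$. Since $1\le K\le Q$, the hypothesis on $\varepsilon$ gives
$$K\int(1-gw)_+\le Q^2\operatorname{mes}\{gw<1\}<\frac18 .$$
So $g$ is admissible. In case (A), the Proposition yields
$$|\operatorname{Im}\lambda|\le\frac{2Q}\varepsilon,\qquad|\lambda|\le\frac{2Q+4Q^2}\varepsilon.$$
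In case (B), it yields
$$|\operatorname{Im}\lambda|\le\frac{2Q^{3/2}\|w'\|_2}\varepsilon,\qquad|\lambda|\le\frac{2Q^{3/2}\|w'\|_2+4Q^2\|w\|_\infty}\varepsilon.$$
As $Q\ge1$, these imply the stated bounds. ∎

**(C).** Assume only that $xw(x)>0$ and $|w|\ge w_0$ a.e. Take
$$g(x)=w_0^{-1}\operatorname{sgn}(x)\min\{1,2K|x|\}.$$
Then $\int(1-gw)_+\le\int_{\mathbb R}(1-2K|x|)_+\,dx=1/(2K)$, so $g$ is admissible. Since $\|g\|_\infty\le 1/w_0$ and $\|g'\|_\infty\le 2K/w_0$, every non-real eigenvalue satisfies

$$|\operatorname{Im}\lambda|\le\frac{4K^2}{w_0},\qquad|\lambda|\le\frac{8K^2}{w_0}. \tag{6}$$

If $q\ge q_0$, then $1\le K^2\le|q_0|$. Hence $|\operatorname{Im}\lambda|\le4|q_0|/w_0\le4|q_0|^{3/2}/w_0$. ∎

## 4. Proof of (D)

Let $q$ be even and $w$ odd. Suppose that $\mu_n<0<\mu_{n+1}$ with $n$ odd. Statement (D) concerns the case $n=1$.

**Existence.** For real $\mu$ and $t$, let $u=u_{\mu,t}$ solve
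$$-u''+(q-\mu)u=itwu,\qquad u(-1)=0,\quad u'(-1)=1,$$
and put $D(\mu,t)=u(1)$. The function $D$ is continuous. It vanishes exactly when $it$ is an eigenvalue of (1) with potential $q-\mu$.

Moreover, $D$ is real. By the symmetry of $q$ and $w$, the function $v(x)=\overline{u(-x)}$ solves the same differential equation as $u$. The constant Wronskian $u'v-uv'$ equals $\overline{u(1)}$ at $x=-1$ and $u(1)$ at $x=1$.

Fix an admissible $g$ and numbers $T>2G$ and $\mu_0<\mu_1$. We follow the sign of $D$ around the rectangle $[\mu_0,0]\times[0,T]$.

- *There is no zero on the top side, $t=T$.* For $\mu\le0$ we have $(q-\mu)_-\le q_-$. Replacing $q$ by $q-\mu$ therefore keeps $g$ admissible and does not increase $G$. By the Proposition, $iT$ is not an eigenvalue.

- *There is no zero on the left side, $\mu=\mu_0$.* At such a zero, multiplying the equation by $\bar u$, integrating and taking real parts would give $a(u,u)=\mu_0\|u\|_2^2$. This contradicts (2).

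- *There are exactly $n$ sign changes on the bottom side, $t=0$.* The zeros there are $\mu_1,\dots,\mu_n$. With $e_k=u_{\mu_k,0}$, Green's formula gives
$$D(\mu,0)\,e_k'(1)=(\mu-\mu_k)\int u_{\mu,0}\,e_k .$$
The integral is positive for $\mu$ near $\mu_k$, so $D(\cdot,0)$ changes sign at each $\mu_k$.

Thus $D(0,T)$ has the same sign as $D(\mu_0,0)$. Since $n$ is odd, $D(0,0)$ has the opposite sign. Hence $D(0,t)=0$ for some $t\in(0,T)$. So $it$ is an eigenvalue of (1), and by complex conjugation so is $-it$.

**Uniqueness for $n=1$.** Suppose that $\lambda_1\ne\lambda_2$ are eigenvalues in the open upper half-plane, with eigenfunctions $y_1,y_2$. For $j,k\in\{1,2\}$, integration by parts gives
$$\lambda_j\int wy_j\bar y_k=a(y_j,y_k)=\bar\lambda_k\int wy_j\bar y_k .$$
Since $\lambda_j\ne\bar\lambda_k$, all these quantities vanish. So $a$ vanishes on the two-dimensional span of $y_1$ and $y_2$. That span contains some $y\ne0$ with $\int y\bar e_1=0$, and (2) gives $a(y,y)\ge\mu_2\|y\|_2^2>0$. This is a contradiction.

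Hence $\pm it$ are the only non-real eigenvalues of (1). Finally, $0$ is not an eigenvalue, because no $\mu_k$ is zero. ∎

## 5. Two remarks

**Multiplicity.** The count in (D) also holds with algebraic multiplicity. Suppose that $y_1$ is an eigenfunction for a non-real $\lambda$, and that
$$-y_2''+qy_2=\lambda wy_2+wy_1,\qquad y_2(\pm1)=0.$$
Put $b_{jk}=\int wy_j\bar y_k$. The identity $a(y_j,y_k)=\overline{a(y_k,y_j)}$ gives successively $b_{11}=0$, $b_{21}=0$ and $b_{22}=0$. So $a$ again vanishes on a two-dimensional space, which is impossible when $\mu_2>0$.

**Richardson's problem.** Let $w=\operatorname{sgn}x$ and $q\equiv-c$, so that $\mu_k=k^2\pi^2/4-c$. For $\pi^2/4<c<\pi^2$, Section 4 and (6) show that there are exactly two non-real eigenvalues. They are purely imaginary and have modulus at most $4c$. This contains [QC, Corollary 1.6], where the bound is $4c^{3/2}$.
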